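\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title[Connected Choice, Fixed Points and Permutations]
{Connected Choice, Fixed Points\\ and Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\IN{{\mathbb{N}}}
\def\IR{{\mathbb{R}}}
\def\In{\subseteq}
\def\prefix{\sqsubseteq}
\def\id{{\rm id}}
\def\WKL{\mathsf{WKL}}
\def\BFT{\mathsf{BFT}}
\def\C{\mathsf{C}}
\def\ConC{\mathsf{CC}}
\def\Fix{\mathsf{Fix}}
\def\leqW{\leq_{\mathrm{W}}}
\def\leqSW{\leq_{\mathrm{sW}}}
\def\equivSW{\equiv_{\mathrm{sW}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
We give a short and elementary proof of two results of Brattka, Le Roux, Miller and Pauly:
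in every fixed dimension the Brouwer Fixed Point Theorem is strongly Weihrauch equivalent to
connected choice, and from dimension two on both are strongly Weihrauch equivalent to
Weak K\H{o}nig's Lemma. A single construction turns an infinite binary tree into a self-map of
the square whose fixed points form a connected set, and each of whose fixed points computes a path
through the tree. The fixed points are the initial values of those solutions of a second-order
recurrence that stay in the unit interval. The recurrence is obtained by listing permutations in
lexicographic order and interpolating linearly. The proof uses neither a fixed point index, nor
approximations by complexes, nor tilings. A change of weights in one series extends it to
maps with any Lipschitz constant larger than one.\\[0.2cm]
{\bf Keywords:} Computable analysis, Weihrauch lattice, connected choice,
Brouwer Fixed Point Theorem, H\'enon maps.
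\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

This paper concerns the Weihrauch lattice, in which theorems are compared by the
computational tasks that they pose (see \cite{GM09,BG11,BG11a} and the survey \cite{BGP21}).
A theorem which says that every instance of some kind has a solution is identified with the
problem of finding one. A problem is reducible to another one if a single call to
the latter suffices to solve it. We consider the following theorem.

\begin{theorem}[Brouwer Fixed Point Theorem]
A continuous map of the cube $[0,1]^n$ into itself leaves at least one point fixed.
\end{theorem}

Orevkov~\cite{Ore63} and Baigger~\cite{Bai85} showed that a computable self-map of the square need
not have a computable fixed point. Related constructions prove the theorem equivalent to
Weak K\H{o}nig's Lemma $\WKL$ in reverse mathematics~\cite{ST90} and, by recent work of
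Kawai~\cite{Kaw26}, in constructive reverse mathematics.
In these constructions a fixed point provides two candidates for a solution, at least one of which is correct.
This is too little for a Weihrauch reduction \cite[Proposition~6.7]{BLMP19}. Kawai's argument,
for instance, invokes the fixed point theorem again in order to expand the candidates in binary and to
choose between them.

The uniform classification is due to Brattka, Le Roux, Miller and Pauly \cite{BLMP16,BLMP19}.
They compared the problem $\BFT_n$ of finding a fixed point in dimension $n$ with
{\em connected choice} $\ConC_n$, the problem of finding a point in a non-empty connected closed subset
of $[0,1]^n$ from an enumeration of its complement.
We collect their main results \cite[Theorems~4.9, 6.2 and 7.1]{BLMP19} in one statement.
Here $\equivSW$ is strong Weihrauch equivalence, $\BFT_\infty$ refers to the Hilbert cube and
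$\C_{[0,1]}$ is choice for arbitrary non-empty closed subsets of $[0,1]$.

\begin{theorem}[Brattka, Le Roux, Miller and Pauly]
\label{thm:main}
\
\begin{enumerate}
\item $\BFT_n\equivSW\ConC_n$ for all $n\in\IN$.
\item $\BFT_n\equivSW\ConC_n\equivSW\BFT_\infty\equivSW\C_{[0,1]}\equivSW\WKL$ for all $n\geq2$.
\end{enumerate}
\end{theorem}

Their proof, which is the only one known to us, has three substantial parts, and all three rest on
separate ideas. The reduction of $\BFT_n$ to $\ConC_n$ represents closed sets by trees of rational complexes and
uses a computable fixed point index from simplicial homology. The converse reduction builds a map
piece by piece along paths in nested complexes. The reduction of $\WKL$ to $\ConC_2$ is an
inverse limit construction with recursively defined blocks, snakes of coloured tiles and
embeddings of the former into the latter.

We replace all three parts by one construction, which rests on the following observations.
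Firstly, a recurrence of the form
\[x_k=h_k(x_{k+1})+\ell_k\,x_{k+2}\]
can be solved in both directions. Hence a point $(x_0,x_1)$ of the plane determines a whole
sequence, and for suitable $h_k$ and $\ell_k$ the points whose sequence stays in $[0,1]$ form a nested
intersection of discs. Secondly, once a term leaves $[0,1]$, every second term after it lies
outside $[0,1]$ on the same side. The errors can therefore be added up without cancellation, and this
gives a formula for a map with exactly these points as fixed points.
Both observations are proved in Section~\ref{sec:recurrences}.
Thirdly, the permutations with a given prefix are consecutive in the lexicographic order, and
deleting the largest letter respects prefixes. In Section~\ref{sec:dim2} we obtain the functions
$h_k$ from a linear interpolation of this deletion map, and we read off a path through a given tree from
any fixed point. The other dimensions are treated in Section~\ref{sec:BFT}, and
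Section~\ref{sec:Lipschitz} adds a corollary on Lipschitz continuous maps.

Several ideas are borrowed. From \cite[Section~7]{BLMP19} we take the plan of using an inverse limit,
and of recording the order in which negative information arrives in a repetition-free word from which
large letters are deleted. Nested intervals that reflect this order occur in
\cite[Proposition~9.2]{BLMP19}. Placing an inverse limit of intervals in the plane by means of nested
discs goes back to Bing~\cite{Bin51} (see \cite{Mis85,BM90} for dynamical versions), and the maps
with which we do so have the form of H\'enon's map~\cite{Hen76}.
The one-dimensional case is essentially due to Brattka and Gherardi~\cite{BG11a}.
What we believe to be new is the coding by interpolated permutations and the formula for the
self-map. None of the results of \cite{BLMP19} is used in our proofs.

Section~\ref{sec:Weihrauch-lattice} fixes the terminology and supplies the well-known upper bound.

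\section{The Weihrauch Lattice}
\label{sec:Weihrauch-lattice}

In this section, we define the problems under consideration and the reducibility between them.
Real numbers and continuous functions are represented as usual in computable analysis~\cite{Wei00}.
A {\em problem} is a partial multi-valued function between represented spaces. Its arguments are called
{\em instances} and its values {\em solutions}.

\begin{definition}[Strong Weihrauch reducibility]
For problems $\mathsf F$ and $\mathsf G$ we write $\mathsf F\leqSW\mathsf G$ if there are computable partial
maps $\Phi,\Psi$ on $\IN^\IN$ as follows. Whenever $p$ is a name of an instance $x$ of $\mathsf F$, then
$\Phi(p)$ is a name of an instance $y$ of $\mathsf G$, and $\Psi$ maps every name of a solution to $y$
to a name of a solution to $x$. The induced equivalence is denoted by $\equivSW$.
\end{definition}

It is important that $\Psi$ has no access to $p$. Granting this access yields ordinary Weihrauch
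reducibility $\leqW$, so all our equivalences hold for $\leqW$ as well.

We allow the dimension $n=\infty$, with $[0,1]^\infty:=[0,1]^\IN$. A closed set $A\In[0,1]^n$ is given by a
sequence of (possibly empty) rational open boxes $B_0,B_1,\dots$ with $A=[0,1]^n\setminus\bigcup_jB_j$.
For $n=\infty$ a box restricts only finitely many coordinates. We write $\Fix(f)$ for the set of fixed points
of $f$ and $u\prefix v$ if the word $u$ is a prefix of $v$. The empty word is $\varepsilon$.

\begin{definition}[Problems]
Let $n\in\IN\cup\{\infty\}$.
\begin{enumerate}
\item $\WKL$: given an infinite tree $T\In\{0,1\}^*$ by its characteristic function, find an infinite path of $T$.
\item $\C_{[0,1]^n}$: given a non-empty closed set $A\In[0,1]^n$, find a point of $A$.
\item $\ConC_n$: the restriction of $\C_{[0,1]^n}$ to connected sets.
\item $\BFT_n$: given a continuous $f:[0,1]^n\to[0,1]^n$, find a point of $\Fix(f)$.
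\end{enumerate}
\end{definition}

The set $\Fix(f)$ is non-empty by Brouwer's theorem (for $n=\infty$ by Schauder's extension of it to
the Hilbert cube). It can be computed from $f$ as a closed set, because $f(x)\neq x$ is semi-decidable.
Hence $\BFT_n$ and $\ConC_n$ are both strongly reducible to $\C_{[0,1]^n}$.
The degree of the latter problem is well known (see \cite{GM09,BG11,BBP12}). We include the argument
for completeness.

\begin{fact}[Closed choice]
\label{fact:WKL}
$\C_{[0,1]^n}\equivSW\WKL$ for $1\leq n\leq\infty$.
\end{fact}
\begin{proof}
Fix a computable sequence of coordinates in which each coordinate occurs infinitely often.
Let $D_\varepsilon:=[0,1]^n$, and let $D_{u0},D_{u1}$ be the two closed halves of $D_u$ in the
coordinate at position $|u|$ of this sequence. Given boxes $B_j$ that describe a non-empty closed set $A$,
we can compute the tree
\[T:=\{u\in\{0,1\}^*:(\forall j<|u|)\;D_u\not\In B_j\}.\]
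It is infinite, since it contains every $u$ for which $D_u$ meets $A$. From a path of $T$ we can compute the point
to which the boxes $D_u$ along the path shrink. This point lies in no $B_j$, since otherwise
almost all of these boxes would be contained in $B_j$.

Conversely, from an infinite tree we can compute the closed set of all points whose first coordinate is
$\sum_i2p(i)3^{-i-1}$ for some path $p$ of the tree, and $p$ can be computed from this coordinate.
\end{proof}

\section{Recurrences and Sets of Fixed Points}
\label{sec:recurrences}

In this section, we prove the geometric half of our result. We use one topological fact: the intersection
of a decreasing sequence of non-empty compact connected subsets of $\IR^2$ is non-empty, compact and connected
\cite[Corollary~6.1.19]{Eng89}. For a non-empty compact interval $I=[a,b]$ we denote by
$c_I(t):=\max(a,\min(t,b))$ the nearest point retraction of $\IR$ onto $I$.

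\begin{proposition}[Trapped orbits]
\label{prop:orbits}
For $k\in\IN$ let $0<\ell_k<1$ be rational and let $h_k:\IR\to[0,1-\ell_k]$ be continuous.
Define the {\em orbit} $(x_k)_{k\in\IN}$ of a point $z=(x_0,x_1)\in\IR^2$ by solving
\begin{equation}
\label{eq:recurrence}
x_k=h_k(x_{k+1})+\ell_k\,x_{k+2}
\end{equation}
for $x_{k+2}$, and let $A$ be the set of points whose orbit stays in $[0,1]$. Then:
\begin{enumerate}
\item $A$ is non-empty, compact and connected.
\item From $(\ell_k)_k$ and $(h_k)_k$ we can compute a continuous $f:[-1,2]^2\to[-1,2]^2$ with $\Fix(f)=A$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The map $H_k(u,v):=(h_k(u)+\ell_kv,\,u)$ is a homeomorphism of $\IR^2$. It maps
$Q:=[0,1]^2$ into itself and $(x_{k+1},x_{k+2})$ to $(x_k,x_{k+1})$. Hence the sets
\[\{z:(x_k,x_{k+1})\in Q\}=H_0\circ\dots\circ H_{k-1}(Q)\]
are non-empty, compact and connected, and they decrease with $k$. Their intersection is $A$.

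(2) The function $\theta:=c_{[-1,2]}-c_{[0,1]}$ is negative on $(-\infty,0)$, zero on $[0,1]$ and
positive on $(1,\infty)$, and $|\theta|\leq1$. For $z=(x_0,x_1)\in[-1,2]^2$ we define
\begin{equation}
\label{eq:f}
E_i(z):=\sum_{j=0}^\infty2^{-j-1}\,\theta(x_{2j+i})\quad(i=0,1),\qquad
f(z):=z-(E_0(z),E_1(z)).
\end{equation}
The functions $z\mapsto x_k$ can be computed from the given data, uniformly in $k$, and the series converge
uniformly at a known rate. So $f$ is continuous and can be computed from the data.
Since $0\leq h_k\leq1-\ell_k$, equation~\eqref{eq:recurrence} yields
\[x_k<0\Longrightarrow x_{k+2}<0\qquad\text{and}\qquad x_k>1\Longrightarrow x_{k+2}>1.\]
Thus all non-zero terms of $E_i(z)$ have the same sign. It follows that $f(z)=z$ if and only if
all terms of both series vanish, that is, if and only if $z\in A$.
Finally, $|E_i(z)|\leq1$, and $E_i(z)$ is positive if $x_i>1$ and negative if $x_i<0$.
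Hence $x_i-E_i(z)\in[-1,2]$, and $f$ maps $[-1,2]^2$ into itself.
\end{proof}

\section{The Two-Dimensional Case}
\label{sec:dim2}

We now choose the data of Proposition~\ref{prop:orbits} so that every point of $A$ solves a given
instance of $\WKL$. The term $x_k$ of an orbit will code an ordering of the first $k$ nodes of the full
binary tree in which the nodes that lead nowhere come first.

A finite word over $\IN$ is {\em repetition-free} if its letters are distinct. By $w^{<k}$ we denote the word
obtained from $w$ by deleting all letters that are at least $k$. Clearly $w\prefix v$ implies
$w^{<k}\prefix v^{<k}$.

\begin{definition}[Intervals of permutations]
Let $k\in\IN$, let $\ell_k:=1/(2\cdot k!)$ and let $P_k$ be the set of permutations of $0,\dots,k-1$,
written as words.
\begin{enumerate}
\item If $\sigma$ has position $i\in\{0,\dots,k!-1\}$ in the lexicographic order of $P_k$, then
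      $J_\sigma:=[2i\ell_k,(2i+1)\ell_k]$.
\item For a repetition-free word $w$ let $P_k(w):=\{\sigma\in P_k:w^{<k}\prefix\sigma\}$, and let $I_k(w)$ be the
      convex hull of the intervals $J_\sigma$ with $\sigma\in P_k(w)$.
\item Let $g_k:\IR\to\IR$ be the continuous function that has the constant value $\min J_{\tau^{<k}}$ on
      $J_\tau$ for each $\tau\in P_{k+1}$, is affine on the gaps between these intervals, and is constant on the two
      remaining rays.
\end{enumerate}
\end{definition}

All these objects are given by finitely many rationals that can be computed from $k$ and $w$.
For example, $J_{01}=[0,\frac14]$ and $J_{10}=[\frac12,\frac34]$, and $g_2$ is the zigzag with the
following plateaus:
\[\begin{array}{c|cccccc}
\tau&012&021&102&120&201&210\\\hline
\tau^{<2}&01&01&10&10&01&10\\
g_2\text{ on }J_\tau&0&0&1/2&1/2&0&1/2
\end{array}\]

\begin{lemma}[Interpolation]
\label{lem:intervals}
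Let $k\in\IN$ and let $w,v$ be repetition-free words.
\begin{enumerate}
\item If $w\prefix v$, then $I_k(v)\In I_k(w)\In[0,1-\ell_k]$.
\item If $\sigma\in P_k$ and $J_\sigma$ has distance less than $\ell_k$ from $I_k(w)$, then $w^{<k}\prefix\sigma$.
\item If $u\in I_{k+1}(w)$ and $t\in[0,1]$, then $g_k(u)+\ell_kt\in I_k(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (1) holds since $P_k(v)\In P_k(w)$ and $I_k(\varepsilon)=[0,1-\ell_k]$.
The set $P_k(w)$ is defined by a prefix, so it is a non-empty block of consecutive elements of $P_k$.
This implies (2), as the gaps between the intervals $J_\sigma$ have length $\ell_k$.

For the same reason, the point $u$ in (3) lies in an interval $J_\tau$ with $\tau\in P_{k+1}(w)$ or in the gap
between two neighbouring intervals of this kind. Hence $g_k(u)+\ell_kt$ is a convex combination of points
$\min J_{\tau^{<k}}+\ell_kt\in J_{\tau^{<k}}$ with $\tau\in P_{k+1}(w)$. For such $\tau$ we have
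$\tau^{<k}\in P_k(w)$, so these points lie in the convex set $I_k(w)$.
\end{proof}

We can now carry out the construction announced in the introduction.

\begin{theorem}[Trees and fixed points]
\label{thm:dim2}
From an infinite tree $T\In\{0,1\}^*$ we can compute a continuous map $f_T:[0,1]^2\to[0,1]^2$ for which
$\Fix(f_T)$ is connected. There is an algorithm, independent of $T$, that computes an infinite path
of $T$ from every name of every fixed point of $f_T$.
\end{theorem}
\begin{proof}
By an affine change of coordinates we may work with the square $[-1,2]^2$.

\medskip\noindent
{\bf The map.}
We number the nodes of $\{0,1\}^*$ so that the root is $0$ and the children of $m$ are $2m+1$ and $2m+2$.
A node is {\em dead} if it has only finitely many extensions in $T$, and {\em alive} otherwise.
A node is dead if and only if some level at or beyond its own contains no extension of it in $T$.
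So we can enumerate the dead nodes, that is, we can compute from $T$ repetition-free words
$w_0\prefix w_1\prefix\dots$ such that a node occurs in some $w_s$ if and only if it is dead. Let
\[h_k:=g_k\circ c_{I_{k+1}(w_{k+1})}.\]
By Lemma~\ref{lem:intervals}\,(3) and (1) we have
\begin{equation}
\label{eq:range}
h_k(u)+\ell_kt\in I_k(w_{k+1})\In I_k(w_k)\qquad\text{for all }u\in\IR\text{ and }t\in[0,1].
\end{equation}
In particular, $h_k$ has values in $[0,1-\ell_k]$. Proposition~\ref{prop:orbits} yields a map $f_T$,
computable from $T$, whose set of fixed points is the connected set $A$ defined there.

\medskip\noindent
{\bf The orbit of a fixed point.}
Let $z\in A$ have the orbit $(x_k)_k$. Since the orbit stays in $[0,1]$, we obtain $x_k\in I_k(w_k)$ for
all $k$ from \eqref{eq:recurrence} and \eqref{eq:range}. So the retraction in the definition of $h_k$ does not
move $x_{k+1}$, and
\begin{equation}
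\label{eq:universal}
x_k=g_k(x_{k+1})+\ell_k\,x_{k+2}\qquad\text{for all }k.
\end{equation}
This recurrence does not involve $T$. Hence we can compute the orbit from $z$ alone.
Moreover, starting from $x_s\in I_s(w_s)$, a downward induction with \eqref{eq:universal} and
Lemma~\ref{lem:intervals}\,(3) shows that
\begin{equation}
\label{eq:all-stages}
x_k\in I_k(w_s)\qquad\text{for all }k\leq s.
\end{equation}

\medskip\noindent
{\bf The path.}
For each $k$ we search for some $\sigma_k\in P_k$ such that $x_k$ has distance less than $\ell_k$ from
$J_{\sigma_k}$. This condition is semi-decidable, and the search succeeds because every point of
$[0,1-\ell_k]$ is within $\ell_k/2$ of one of these intervals.
By \eqref{eq:all-stages} and Lemma~\ref{lem:intervals}\,(2) we have $w_s^{<k}\prefix\sigma_k$ for all $s\geq k$.
Taking $s$ large, we see that all dead nodes in $\sigma_k$ precede all alive ones.

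Now we start at the root, which is alive, and we move from a node $m$ to whichever of its children
$2m+1$ and $2m+2$ occurs later in $\sigma_{2m+3}$. If $m$ is alive, then at least one child is alive, and
hence the later one is. Thus we compute an infinite path of $T$.
\end{proof}

\section{Connected Choice and Fixed Points in All Dimensions}
\label{sec:BFT}

In this section, we complete the proof of Theorem~\ref{thm:main}. Only dimension one needs a further argument.
Its content is the classification of the Intermediate Value Theorem in \cite{BG11a}. The weighted sum of
retractions below is a familiar device of metric fixed point theory (see \cite{Bru73} and, in the present
context, \cite{Neu15}).

\begin{proposition}[Dimension one]
\label{prop:dim1}
$\BFT_1\equivSW\ConC_1$.
\end{proposition}
\begin{proof}
``$\ConC_1\leqSW\BFT_1$'': Let $[a,b]=[0,1]\setminus\bigcup_jB_j$ be given. We compute the minimum $a_s$ and
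the maximum $b_s$ of $[0,1]\setminus\bigcup_{j<s}B_j$. By compactness, $a_s$ increases to $a$ and $b_s$
decreases to $b$. The function
\[f:=\sum_{s=0}^\infty2^{-s-1}c_{[a_s,b_s]}\]
maps $[0,1]$ into itself and fixes each point of $[a,b]$. If $x<a$, then $c_{[a_s,b_s]}(x)\geq x$ for all $s$,
with strict inequality for large $s$, and so $f(x)>x$. Symmetrically, $f(x)<x$ for $x>b$.
Hence $\Fix(f)=[a,b]$.

``$\BFT_1\leqSW\ConC_1$'': Let $f$ be given, and let $(q_s)_s$ list each rational in $[0,1]$ infinitely often.
We compute nested intervals $[a_s,b_s]$ with $f(a_s)\geq a_s$ and $f(b_s)\leq b_s$, starting with $[0,1]$.
At stage $s$ we compute a rational $r_s$ with $|f(q_s)-q_s-r_s|<2^{-s}$. If $a_s<q_s<b_s$, then $q_s$ becomes
the new left endpoint in case $r_s\geq2^{-s}$, and the new right endpoint in case $r_s\leq-2^{-s}$.
In all other cases the interval is kept.
The intersection $[a,b]$ of these intervals is an instance of $\ConC_1$ that we can compute, and we claim that
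$[a,b]\In\Fix(f)$. If $a=b$, then $a\leq f(a)\leq a$ by continuity. If $a<b$, then every rational in $(a,b)$
is fixed, since otherwise it would become an endpoint at some stage. The claim follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $2\leq n\leq\infty$. Given an infinite binary tree $T$, let $f_T\times\id$ be the self-map of $[0,1]^n$ that
applies the map $f_T$ of Theorem~\ref{thm:dim2} to the first two coordinates and keeps the others.
Its set of fixed points is the product of $\Fix(f_T)$ with a cube, so it is connected. Both the map and this
closed set can be computed from $T$, and the first two coordinates of any point of the set yield a path of $T$
without further access to $T$. Together with Fact~\ref{fact:WKL} this shows
\[\WKL\leqSW\BFT_n\leqSW\C_{[0,1]^n}\equivSW\WKL\]
and
\[\WKL\leqSW\ConC_n\leqSW\C_{[0,1]^n}\equivSW\WKL.\]
Since also $\C_{[0,1]}\equivSW\WKL$, we obtain (2), and hence (1) for $n\geq2$.
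The case $n=1$ is Proposition~\ref{prop:dim1}. For $n=0$ the cube is a single point, and each of the two
problems has just one instance and one solution.
\end{proof}

\section{Lipschitz Continuity}
\label{sec:Lipschitz}

Since our maps are given by a formula, we also obtain a short proof of \cite[Corollary~5.3]{BLMP19}.
Let $\BFT_{n,L}$ be the restriction of $\BFT_n$ to maps with Lipschitz constant $L$ in the maximum norm.

\begin{corollary}[Lipschitz maps]
$\BFT_{n,L}\equivSW\ConC_n$ for all $n\in\IN$ and $L>1$.
\end{corollary}
\begin{proof}
It suffices to make the maps in our reductions to $\BFT_n$ Lipschitz continuous with constant $L$.
The map in Proposition~\ref{prop:dim1} already has constant $1$, and the case $n=0$ is trivial.
Let $n\geq2$ and fix a rational $\delta$ with $0<\delta\leq\min(1,L-1)$.
The functions $g_k$ and $h_k$ of Section~\ref{sec:dim2} have constant $1/\ell_{k+1}$.
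By \eqref{eq:recurrence}, the function $z\mapsto x_k$ therefore has constant $L_k\geq1$, where
\[L_0:=L_1:=1\qquad\text{and}\qquad L_{k+2}:=(L_k+L_{k+1}/\ell_{k+1})/\ell_k.\]
In \eqref{eq:f} we replace the weight $2^{-j-1}$ by the smaller positive weight $2^{-j-1}\delta/L_{2j+i}$,
which does not affect the proof of Proposition~\ref{prop:orbits}. Since $\theta$ has constant $1$, each $E_i$
now has constant $\delta$, and $f$ has constant $1+\delta\leq L$.
Rescaling the square and passing to $f_T\times\id$ preserve this constant.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

We have derived the classification of the Brouwer Fixed Point Theorem and of connected choice in all dimensions
from one family of planar maps and a direct argument on the interval.
For $n\geq2$ our reductions between $\BFT_n$ and $\ConC_n$ pass through $\WKL$. They therefore do not reprove
the additional information in \cite[Theorem~4.11]{BLMP19} about which individual closed sets are sets of
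fixed points, for which the fixed point index remains the natural tool.
We have also not addressed the question whether choice for pathwise connected subsets of the square is
equivalent to $\WKL$ \cite[Question~7.3]{BLMP19}, since Proposition~\ref{prop:orbits} guarantees only
connectedness.

\begin{thebibliography}{99}

\bibitem{Bai85}
G{\"u}nter Baigger.
\newblock Die Nichtkonstruktivit{\"a}t des Brouwerschen Fixpunktsatzes.
\newblock {\em Archive for Mathematical Logic}, 25:183--188, 1985.

\bibitem{BM90}
Marcy Barge and Joe Martin.
\newblock The construction of global attractors.
\newblock {\em Proceedings of the American Mathematical Society}, 110:523--525, 1990.

\bibitem{Bin51}
R.~H. Bing.
\newblock Snake-like continua.
\newblock {\em Duke Mathematical Journal}, 18:653--663, 1951.

\bibitem{BBP12}
Vasco Brattka, Matthew de~Brecht, and Arno Pauly.
\newblock Closed choice and a uniform low basis theorem.
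\newblock {\em Annals of Pure and Applied Logic}, 163:986--1008, 2012.

\bibitem{BG11a}
Vasco Brattka and Guido Gherardi.
\newblock Effective choice and boundedness principles in computable analysis.
\newblock {\em The Bulletin of Symbolic Logic}, 17(1):73--117, 2011.

\bibitem{BG11}
Vasco Brattka and Guido Gherardi.
\newblock Weihrauch degrees, omniscience principles and weak computability.
\newblock {\em The Journal of Symbolic Logic}, 76(1):143--176, 2011.

\bibitem{BGP21}
Vasco Brattka, Guido Gherardi, and Arno Pauly.
\newblock Weihrauch complexity in computable analysis.
\newblock In {\em Handbook of Computability and Complexity in Analysis}, pages 367--417. Springer, Cham, 2021.

\bibitem{BLMP16}
Vasco Brattka, St{\'e}phane Le~Roux, Joseph~S. Miller, and Arno Pauly.
\newblock The Brouwer fixed point theorem revisited.
\newblock In {\em Pursuit of the Universal (CiE 2016)}, volume 9709 of {\em Lecture Notes in Computer Science},
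pages 58--67. Springer, 2016.

\bibitem{BLMP19}
Vasco Brattka, St{\'e}phane Le~Roux, Joseph~S. Miller, and Arno Pauly.
\newblock Connected choice and the Brouwer fixed point theorem.
\newblock {\em Journal of Mathematical Logic}, 19(1):1950004, 2019. arXiv 1206.4809.

\bibitem{Bru73}
Ronald~E. Bruck.
\newblock Properties of fixed-point sets of nonexpansive mappings in Banach spaces.
\newblock {\em Transactions of the American Mathematical Society}, 179:251--262, 1973.

\bibitem{Eng89}
Ryszard Engelking.
\newblock {\em General Topology}.
\newblock Heldermann, Berlin, 1989.

\bibitem{GM09}
Guido Gherardi and Alberto Marcone.
\newblock How incomputable is the separable Hahn-Banach theorem?
\newblock {\em Notre Dame Journal of Formal Logic}, 50(4):393--425, 2009.

\bibitem{Hen76}
Michel H{\'e}non.
\newblock A two-dimensional mapping with a strange attractor.
\newblock {\em Communications in Mathematical Physics}, 50:69--77, 1976.

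\bibitem{Kaw26}
Tatsuji Kawai.
\newblock Constructive equivalence between Brouwer's fixed-point theorem and weak K{\"o}nig's lemma.
\newblock arXiv 2609.04644, 2026.

\bibitem{Mis85}
Micha{\l} Misiurewicz.
\newblock Embedding inverse limits of interval maps as attractors.
\newblock {\em Fundamenta Mathematicae}, 125:23--40, 1985.

\bibitem{Neu15}
Eike Neumann.
\newblock Computational problems in metric fixed point theory and their Weihrauch degrees.
\newblock {\em Logical Methods in Computer Science}, 11(4:20), 2015.

\bibitem{Ore63}
Vladimir~P. Orevkov.
\newblock A constructive mapping of the square onto itself displacing every constructive point.
\newblock {\em Soviet Mathematics Doklady}, 4:1253--1256, 1963.

\bibitem{ST90}
Naoki Shioji and Kazuyuki Tanaka.
\newblock Fixed point theory in weak second-order arithmetic.
\newblock {\em Annals of Pure and Applied Logic}, 47:167--188, 1990.

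\bibitem{Wei00}
Klaus Weihrauch.
\newblock {\em Computable Analysis}.
\newblock Springer, Berlin, 2000.

\end{thebibliography}

\end{document}
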